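\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Bounded acyclicity of diffeomorphism groups of spheres]{A short proof that diffeomorphism groups of higher dimensional spheres are boundedly acyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem that the real bounded cohomology of $\Diff^r_+(S^n)$ vanishes in positive degrees for $n\geq 4$ and $1\leq r\leq\infty$. Besides general criteria for bounded acyclicity, it uses only cut-off functions, explicit flows and two dimension counts.
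\end{abstract}

\maketitle

\section*{Introduction}

A discrete group is \emph{boundedly acyclic} if its bounded cohomology with trivial real coefficients is zero in every positive degree. Matsumoto and Morita \cite{MM85} proved this for the group of compactly supported homeomorphisms of $\R^n$. Closed manifolds can behave differently. The identity component of the diffeomorphism group of a closed orientable surface of positive genus has infinite-dimensional $H^2_b$ \cite{BHW22}, and the bounded cohomology of $\Diff^r_+(S^1)$ is the polynomial ring on the bounded Euler class \cite{MN23}. For spheres of dimension at least two, Monod and Nariman \cite{MN23} obtained vanishing in low degrees from the action on germs at finitely many points. Fournier-Facio, Monod and Nariman then showed that $\Diff^r_+(\R^n)$ is boundedly acyclic, and asked about spheres \cite[Question 6.7]{FMN24}.

The purpose of this note is to give a simpler proof of the answer found by Zhou \cite{Zho24}.

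\begin{thm}\label{main}
If $n\geq4$ and $1\leq r\leq\infty$, then $\Diff^r_+(S^n)$ is boundedly acyclic.
\end{thm}

Bounded acyclicity passes to overgroups of index two (Proposition \ref{extension}), so we also recover the following consequence.

\begin{corollary}
For such $n$ and $r$, no nonzero real cohomology class of positive degree of the discrete group $\Diff^r(S^n)$ has a bounded representative.
\end{corollary}

We keep the outline of \cite{MN23,Zho24}. Germs at points reduce the problem to the compactly supported diffeomorphisms of $\R^n-F$, with $F$ finite, and that group is studied through germs along arcs leaving $F$. The work in \cite{Zho24} lies in finding the orbits and stabilizers of this second action. There the punctures are enlarged to balls, and an arbitrary arc is smoothed, unknotted and straightened together with its framing. A second unknotting argument identifies the stabilizers. Two observations let us omit all of this.

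\begin{itemize}
\item By Alexander's trick, a commutator is isotopic to the identity relative to any \emph{one} puncture, if the others are allowed to move. An arc starts at only one puncture. So after passing to a subgroup with abelian quotient, the isotopy that straightens an arc and its germ is given in advance. We only have to move it off the other arcs and cut it off (Lemma \ref{mainlemma}).
\item We put $F$ on a line and take as arcs the straight rays perpendicular to that line. One explicit flow then displaces any given compact set in the complement of finitely many rays (Lemma \ref{displace}). This handles the stabilizers without identifying that complement.
\end{itemize}

The techniques are classical. Moving an isotopy off a set of small dimension and displacing supports by a flow are familiar from the work of Burago--Ivanov--Polterovich \cite{BIP08} and Tsuboi \cite{Tsu08} on uniform perfectness; Lemma \ref{mainlemma} is an elementary Euclidean case of the first technique. Cutting off $C^1$-small steps is the usual proof of fragmentation \cite{PS70}. No result of \cite{Zho24} is used.

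The hypothesis $n\geq4$ enters through the dimension counts in Lemmas \ref{mainlemma} and \ref{generic}. We make no claim about $n=2,3$ or about homeomorphisms.

\begin{notation}
Throughout, $n\geq4$ and $1\leq r\leq\infty$.
\begin{itemize}
\item \emph{Near $A$} means on some open set containing $A$.
\item $\D(M)$ is the group of compactly supported $C^r$-diffeomorphisms of a manifold $M$. If $M$ is open in $\R^n$ or $S^n$, its elements are extended by the identity.
\item An \emph{isotopy in $M$} is a family $(f_t)_{0\leq t\leq1}$ in $\D(M)$, supported in a single compact subset of $M$, such that $(t,y)\mapsto f_t(y)$ is $C^1$. The maps $f_1$ arising from isotopies with $f_0=\id$ form a normal subgroup $\D_0(M)$ of $\D(M)$.
\item For a map $\varphi$ between Euclidean spaces, $\|d\varphi\|$ is the supremum of the operator norms of its derivative.
\end{itemize}
\end{notation}

\section{Tools in bounded cohomology and differential topology}

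\subsection{Tools in bounded cohomology: commuting conjugates and group actions}

A family of groups is \emph{uniformly boundedly acyclic} if for each $q\geq1$ there is a constant $c_q$ such that every bounded $q$-cocycle $z$, on any group of the family, has a primitive of norm at most $c_q\|z\|_\infty$. A group $G$ has \emph{commuting $\Z$-conjugates} if for each finitely generated $\Lambda\leq G$ there is $\theta\in G$ such that $\Lambda$ commutes with $\theta^m\Lambda\theta^{-m}$ for all $m\geq1$.

\begin{proposition}\label{commuting}
Any family of groups with commuting $\Z$-conjugates is uniformly boundedly acyclic.
\end{proposition}

\begin{proof}
A group with commuting $\Z$-conjugates is boundedly acyclic \cite[Theorem 1.3]{CFFLM23}, and the factors of a boundedly acyclic direct product form a uniformly boundedly acyclic family \cite[Proposition 2.6]{MN23}. The product of our family has commuting $\Z$-conjugates, since $\theta$ can be chosen one coordinate at a time.
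\end{proof}

\begin{proposition}\label{extension}
If $N\lhd G$ is boundedly acyclic and $G/N$ is abelian, then $G$ is boundedly acyclic.
\end{proposition}

Indeed, the first hypothesis gives $H^\bullet_b(G)\cong H^\bullet_b(G/N)$ \cite[Proposition 2.4]{MN23}, and abelian groups are boundedly acyclic \cite{Joh72}.

The bounded cohomology of a semi-simplicial set $X_\bullet$ is the cohomology of $\ell^\infty(X_\bullet)$. A relation $\perp$ on a set $X$ is \emph{generic} if for every finite $Y\subset X$ some $x\in X$ satisfies $x\perp y$ for all $y\in Y$. Let $X^\perp_p$ be the set of tuples $(x_0,\dots,x_p)$ with $x_i\perp x_j$ for $i<j$. The face maps omit an entry.

\begin{proposition}[{\cite[Proposition 3.2 and Theorem 3.3]{MN23}}]\label{action}\leavevmode
\begin{enumerate}
\item If $\perp$ is generic, then $X^\perp_\bullet$ is connected and boundedly acyclic.
\item Let $G$ act on a connected, boundedly acyclic semi-simplicial set $X_\bullet$. If for each $p\geq0$ the stabilizers of $p$-simplices form a uniformly boundedly acyclic family, then $H^\bullet_b(G)\cong H^\bullet_b(X_\bullet/G)$.
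\end{enumerate}
\end{proposition}

We shall use this twice, in the following form.

\begin{lemma}\label{criterion}
Let $G$ be a group of homeomorphisms of a space $M$, and let $(A_u)_{u\in\Omega}$ be pairwise disjoint subsets of $M$. For finite nonempty $U\subset\Omega$, put $A_U=\bigcup_{u\in U}A_u$, and let $G_U$ be the subgroup of elements equal to the identity near $A_U$. Assume that:
\begin{enumerate}
\item[(a)] given finitely many pairs $(g_j,u_j)\in G\times\Omega$, there is $u\in\Omega$, different from every $u_j$, such that $A_u$ misses every $g_j(A_{u_j})$;
\item[(b)] if $u\notin U$, $g\in G$ and $g(A_u)\cap A_U=\varnothing$, then some $h\in G_U$ agrees with $g$ near $A_u$;
\item[(c)] for each $p\geq1$, the groups $G_U$ with $|U|=p$ are uniformly boundedly acyclic.
\end{enumerate}
Then $G$ is boundedly acyclic.
\end{lemma}

\begin{proof}
Write $G_u=G_{\{u\}}$ and $X=\bigsqcup_{u\in\Omega}G/G_u$. Call $u$ the \emph{label} of $gG_u$ and $g(A_u)$ its \emph{core}. Declare $x\perp y$ when the labels differ and the cores are disjoint. This relation is $G$-invariant, and it is generic by (a).

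For distinct $u_0,\dots,u_p$, the tuple $(G_{u_0},\dots,G_{u_p})$ is a simplex of $X_\bullet^\perp$ with stabilizer $G_{\{u_0,\dots,u_p\}}$. Every simplex with these labels lies in its orbit. This is clear for $p=0$. For $p\geq1$ we may assume by induction that the simplex is $(G_{u_0},\dots,G_{u_{p-1}},gG_{u_p})$. By (b) there is $h\in G_{\{u_0,\dots,u_{p-1}\}}$ with $hG_{u_p}=gG_{u_p}$, and we apply $h^{-1}$.

Since $G$ preserves labels, $X_\bullet^\perp/G$ is the semi-simplicial set $\Omega_\bullet^{\neq}$ of tuples of distinct labels. The relation $\neq$ on $\Omega$ is generic by (a). Now (c) and Proposition \ref{action} give the result.
\end{proof}

\subsection{Tools in differential topology: germs, commutators and general position}

Let $M\subset\R^n$ be open, and let $\varphi\colon\R^n\to\R^n$ be a $C^r$ map with compact support in $M$. Then
\begin{equation}\label{small}
\|d\varphi\|<1\quad\Longrightarrow\quad \id+\varphi\in\D_0(M).
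\end{equation}
Indeed, for $0\leq t\leq1$ the map $\id+t\varphi$ is bijective by the contraction principle, and it is a local diffeomorphism.

The first two lemmas are standard.

\begin{lemma}\label{germ}
Let $U\subset S^n$ be finite, and let $g\in\Diff^r_+(S^n)$ and $u\in S^n-U$ satisfy $g(u)\notin U$. Then some $h\in\D_0(S^n-U)$ agrees with $g$ near $u$.
\end{lemma}

\begin{proof}
We are free to compose $g$ on the left with elements of $\D_0(S^n-U)$. As $S^n-U$ is connected, we may thus assume $g(u)=u$. Work in a chart centred at $u$ and missing $U$. By polar decomposition, $dg(0)$ is a product of two matrix exponentials. Composing with time-one maps of cut-off linear vector fields, we may assume $dg(0)=I$. Let $\chi$ be a smooth bump function equal to $1$ near $0$, and put $\varphi_\varepsilon(y)=\chi(y/\varepsilon)(g(y)-y)$. Then $\|d\varphi_\varepsilon\|\to0$ as $\varepsilon\to0$, so by \eqref{small} we can take $h=\id+\varphi_\varepsilon$ with $\varepsilon$ small.
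\end{proof}

\begin{lemma}\label{alexander}
If $x\in\R^n$ and $f,g\in\D(\R^n-\{x\})$, then $[f,g]\in\D_0(\R^n-\{x\})$.
\end{lemma}

\begin{proof}
Take $x=0$ and put $f_s(y)=sf(y/s)$. For small $\varepsilon>0$, the support of $f_\varepsilon$ lies in a ball about $0$ on which $g$ is the identity, so $[f_\varepsilon,g]=\id$. Thus $[f_s,g]$, $\varepsilon\leq s\leq1$, is the required isotopy.
\end{proof}

\begin{lemma}[Main lemma]\label{mainlemma}
Let $M\subset\R^n$ be open. Let $A$ and $B$ be disjoint closed subsets of $M$, both contained in a finite union of lines. If $f\in\D_0(M)$ and $f(A)\cap B=\varnothing$, then some $h\in\D_0(M-B)$ agrees with $f$ near $A$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Find an isotopy that keeps $A$ off $B$.}
Let $(f_t)$ be an isotopy in $M$ from $\id$ to $f$. Choose a smooth function $\chi\geq0$, with compact support $S\subset M$, which is positive on the support of every $f_t$. For $v\in\R^n$ put
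\[
g_t(y)=f_t(y)+t(1-t)\chi(y)\,v .
\]
If $v$ is small, then \eqref{small}, applied to $g_tf_t^{-1}$, shows that $(g_t)$ is an isotopy from $\id$ to $f$, supported in $S$.

Suppose that $g_t(a)=b$ with $a\in A$ and $b\in B$. Then $0<t<1$, since $A$ and $f(A)$ miss $B$. Also $\chi(a)>0$, since otherwise $g_t(a)=a$. Hence
\[
v=\frac{b-f_t(a)}{t(1-t)\chi(a)} .
\]
As $a$ and $b$ range over finitely many lines, these vectors lie in finitely many $C^1$ images of open subsets of $\R^3$. They form a null set, because $n\geq4$. Fix a small $v$ outside it. Then $g_t(A)\cap B=\varnothing$ for all $t$.

\textbf{Step 2: Cut the isotopy off.}
The set $T=\bigcup_tg_t(A\cap S)$ is a compact subset of $M-B$. Choose a smooth function $\psi$ with compact support in $M-B$ and equal to $1$ near $T$. For $1\leq j\leq N$ put
\[
e_j=g_{j/N}\,g_{(j-1)/N}^{-1},\qquad h_j=\id+\psi\cdot(e_j-\id).
\]
As $N\to\infty$, the maps $e_j$ tend to $\id$ in the $C^1$ norm, uniformly in $j$. So for large $N$ every $h_j$ lies in $\D_0(M-B)$, by \eqref{small}. The maps $h_j$ and $e_j$ agree near $T$ and outside $S$, hence near $g_{(j-1)/N}(A)$. By induction on $j$, the product $h_j\cdots h_1$ agrees with $g_{j/N}$ near $A$. Take $h=h_N\cdots h_1$.
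\end{proof}

\section{The main theorem}

Write the points of $\R^n=\R^{n-1}\times\R$ as $(w,z)$. Fix $k\geq0$ and put
\[
x_i=(0,i)\quad(1\leq i\leq k),\qquad F=\{x_1,\dots,x_k\},\qquad M=\R^n-F .
\]
Let $\Omega=S^{n-2}$ be the unit sphere of $\R^{n-1}$. For $u\in\Omega$, let
\[
A_u=\{(su,i): s>0,\ 1\leq i\leq k\}
\]
be the union of the $k$ rays leaving $F$ in the direction $u$. These sets are pairwise disjoint. For finite nonempty $U\subset\Omega$, let $M_U$ be the open set $M-A_U$. Finally, define
\[
\Gamma=\{g\in\D(M): g\in\D_0(\R^n-\{x\})\text{ for every }x\in F\}.
\]
This subgroup of $\D(M)$ contains $\D_0(M)$. By Lemma \ref{alexander} it contains all commutators, so it is normal and $\D(M)/\Gamma$ is abelian. The next three lemmas verify conditions (a), (b) and (c) of Lemma \ref{criterion} for the action of $\Gamma$ on $M$.

\begin{lemma}\label{generic}
Given finitely many pairs $(g_j,u_j)\in\Gamma\times\Omega$, for almost every $u\in\Omega$ the set $A_u$ misses every $g_j(A_{u_j})$.
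\end{lemma}

\begin{proof}
If $A_u$ meets $g_j(A_{u_j})$, then $u=w/|w|$ for some $(w,z)\in g_j(A_{u_j})$ with $w\neq0$. So the excluded directions lie in finitely many $C^1$ images of open subsets of $\R$. They form a null set in $S^{n-2}$, because $n-2\geq2$.
\end{proof}

\begin{lemma}\label{transitive}
If $u\notin U$, $g\in\Gamma$ and $g(A_u)\cap A_U=\varnothing$, then some $h\in\Gamma_U$ agrees with $g$ near $A_u$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the ray of $A_u$ that leaves $x_i$. Replacing $g$ by $h^{-1}g$, with $h\in\Gamma_U$, affects neither the hypothesis nor the conclusion. So it suffices to make $g$ the identity near $\rho_1,\dots,\rho_k$ by such replacements, one ray at a time.

Suppose that $g$ is already the identity near $\rho_1,\dots,\rho_{i-1}$. The sets
\[
A=\rho_i,\qquad B=(F-\{x_i\})\cup A_U\cup\rho_1\cup\dots\cup\rho_{i-1}
\]
are disjoint and closed in $M'=\R^n-\{x_i\}$. The set $g(A)$ misses $A_U$ by hypothesis, and it misses the rest of $B$ because $g$ fixes that part pointwise. By the definition of $\Gamma$, we have $g\in\D_0(M')$. Lemma \ref{mainlemma} therefore gives $h\in\D_0(M'-B)$ agreeing with $g$ near $\rho_i$. Since $M'-B\subset M_U$, we have $h\in\Gamma_U$, and $h^{-1}g$ is the identity near $\rho_1,\dots,\rho_i$.
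\end{proof}

\begin{lemma}\label{displace}
Every group $L$ with $\D_0(M_U)\leq L\leq\D(M_U)$ has commuting $\Z$-conjugates. In particular, this holds for $L=\Gamma_U$.
\end{lemma}

\begin{proof}
A finitely generated subgroup of $L$ is supported in a nonempty compact set $C\subset M_U$. It suffices to find $\theta\in\D_0(M_U)$ with $\theta^m(C)\cap C=\varnothing$ for all $m\geq1$.

Fix $u\in U$. Choose $\delta>0$ smaller than the distance from $C$ to $F\cup A_U$, and $R$ larger than the maximum of $|w|$ on $C$. Let $\lambda\colon\R\to[0,R]$ be smooth, equal to $0$ on $\{1,\dots,k\}$, and equal to $R$ outside the $\delta$-neighbourhood of that set. Each point $(\lambda(z)u,z)$ is either within $\delta$ of $F\cup A_u$ or has $|w|=R$, so it is not in $C$. Hence the function
\[
q(w,z)=|w-\lambda(z)u|^2
\]
is positive on $C$. Consider the smooth flow
\[
\Phi_t(w,z)=\bigl(\lambda(z)u+e^t(w-\lambda(z)u),\ z\bigr).
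\]
It preserves each hyperplane $z=\text{const}$, and on the hyperplane $z=i$ it acts by dilations centred at $x_i$. So it preserves $M_U$. Moreover $q\circ\Phi_t=e^{2t}q$. Choose $\tau>0$ with $e^{2\tau}\min_Cq>\max_Cq$.

Multiply the vector field of $\Phi$ by a nonnegative smooth function which has compact support in $M_U$ and equals $1$ on $\bigcup_{0\leq t\leq\tau}\Phi_t(C)$. Let $\theta\in\D_0(M_U)$ be the time-$\tau$ map of the new field. Then $\theta=\Phi_\tau$ on $C$, and $q\circ\theta\geq q$ everywhere. Thus $q>\max_Cq$ on $\theta^m(C)$ for every $m\geq1$, as required.
\end{proof}

\begin{proposition}\label{punctured}
The groups $\Gamma$ and $\D(\R^n-F)$ are boundedly acyclic.
\end{proposition}

\begin{proof}
For $\Gamma$, conditions (a) and (b) of Lemma \ref{criterion} follow from Lemmas \ref{generic} and \ref{transitive}, and (c) follows from Lemma \ref{displace} and Proposition \ref{commuting}. Proposition \ref{extension} then applies to $\Gamma\lhd\D(\R^n-F)$.
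\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{criterion} to $G=\Diff^r_+(S^n)$, this time with $\Omega=S^n$ and $A_u=\{u\}$. Condition (a) holds because $S^n$ is infinite, and (b) follows from Lemma \ref{germ}. The group $G$ is transitive on the subsets of $S^n=\R^n\cup\{\infty\}$ with $k+1$ elements. So every $G_U$ with $|U|=k+1$ is conjugate to $G_{F\cup\{\infty\}}=\D(\R^n-F)$, and Proposition \ref{punctured} gives (c).
\end{proof}

\begin{remark}
For $k\geq1$, Lemma \ref{transitive} would be false with $\D(M)$ in place of $\Gamma$. Let $Q\colon[0,\infty)\to SO(n)$ be a smooth path of rotations fixing $(u,0)$, equal to $I$ outside $[\frac14,\frac12]$, which generates $\pi_1(SO(n))$. The twist $g(x_1+y)=x_1+Q(|y|)y$ fixes $A_u$ pointwise. Suppose that $h\in\D(M)$ agrees with $g$ near $A_u$ and is the identity near $A_{u'}$. Take a loop that leaves $x_1$ along $A_u$ and returns along $A_{u'}$, joining the two rays outside the support of $h$. On it $dh$ traces a nontrivial loop in $GL_n^+(\R)$, which is impossible because $dh$ is defined on all of $\R^n$.

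The same twist shows that the Main lemma of \cite[\S1.2]{Zho24}, in the version of November 2024, needs an extra hypothesis when the set to be avoided contains an arc joining the two boundary spheres.
\end{remark}

\section{Generalization}

The argument also covers the group $\D_0(S^n)$ of diffeomorphisms isotopic to the identity.

\begin{thm}
Every group $G$ with $\D_0(S^n)\leq G\leq\Diff^r(S^n)$ is boundedly acyclic.
\end{thm}

\begin{proof}
By Proposition \ref{extension} we may assume $G\leq\Diff^r_+(S^n)$. Repeat the proof of Theorem \ref{main}. The map given by Lemma \ref{germ} lies in $G$, and $G$ is still transitive on subsets with $k+1$ elements. It remains to see that $G\cap\D(\R^n-F)$ is boundedly acyclic. For $k=0$ this group contains $\D_0(\R^n)$, so Lemma \ref{displace} and Proposition \ref{commuting} apply. For $k\geq1$ it contains $\Gamma$ as a normal subgroup with abelian quotient, so Propositions \ref{punctured} and \ref{extension} apply.
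\end{proof}

\end{document}
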